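\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\lk}{\mathrm{lk}}

\title{Every knotted wire carries a partially wetting soap film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth knotted curve in $\R^3$, whatever its shape, carries a soap film which leaves an arc of the curve dry. The film has triple junctions, whose number is bounded from below in terms of the rank of the knot group. More generally, we determine which types of tangles in a convex body force the existence of a film that stays away from the ends of the strands: they are exactly the nontrivial ones. A version for knots of codimension two holds in every dimension.
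\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Informal explanation of the main theorem}
A soap film need not touch the whole wire which supports it. A well-known experiment with a wire bent into a trefoil produces a film which runs along part of the wire and then leaves it. The remaining arc is dry and could be cut away. Such a film cannot be obtained by prescribing its boundary in homology, because its wet part contains no cycle.

De Lellis and Glaudo \cite{DG1,DG2} have classified the local shapes of a film at those points near which the wire is entirely wet. Here we ask a global question about the complementary phenomenon: when does partial wetting occur? One might expect it to require a wire of some special shape. We show that knotting alone forces it. The dry arc can even be prescribed, and the film is necessarily singular, with many triple junctions when the knot group needs many generators. Since a round circle has no such film, this property characterizes the nontrivial knot types.

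\subsection{Rigorous statements}
Throughout the paper $n\geq 3$. We use the notion of minimality of \cite[Definition 1.1]{DG1}, which goes back to Almgren \cite{Almgren76}, and we need it only for compact sets.

\begin{definition}[Films]\label{d:film}
Let $U\subset\R^n$ be open and let $\Gamma$ be a smooth submanifold of codimension $2$ with $\Gamma\cap U$ closed in $U$. A \emph{film on $\Gamma$ in $U$} is a nonempty compact $(n-1)$-rectifiable set $E\subset U$ of finite $\Ha^{n-1}$ measure such that:
\begin{itemize}
\item[(a)] $\Ha^{n-1}(E\cap B_r(x))>0$ for all $x\in E$ and $r>0$;
\item[(b)] $\Ha^{n-1}(E)\leq \Ha^{n-1}(\Phi(E))$ for every Lipschitz map $\Phi:U\to U$ for which $W\cup\Phi(W)$ has compact closure in $U\setminus\Gamma$, where $W=\{x:\Phi(x)\neq x\}$.
\end{itemize}
The points of $\Gamma\cap E$ are called \emph{wet} and those of $\Gamma\setminus E$ \emph{dry}.
\end{definition}

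When $n=3$, Taylor's theorem \cite{Taylor} applies to $E\setminus\Gamma$. Near each of its points this set is diffeomorphic to a plane, to three half-planes meeting at $120^\circ$, or to the cone over the edges of a regular tetrahedron. We call \emph{triple curves} the connected components of the set of points of the second kind.

If $\Gamma$ is compact, then for almost every $a\in\R^n$ the function $|x-a|^2$ attains its maximum over $\Gamma$ at a single point, which is a nondegenerate critical point. When $r$ is smaller than $\max_\Gamma|x-a|$ and sufficiently close to it, we say that the open ball $B_r(a)$ \emph{cuts a cap} from $\Gamma$. The cap $\Gamma\setminus B_r(a)$ is then a closed disk of dimension $n-2$.

\begin{theorem}\label{t:knots}
Let $\Gamma\subset\R^3$ be a smooth knotted Jordan curve and let $U$ be a ball which cuts a cap from it. Then there is a film $E$ on $\Gamma$ in $U$. The arc $\Gamma\setminus U$ is dry and the wet set has positive length. Moreover $E$ has at least
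\[
\tfrac13\big(\mathrm{rank}\,\pi_1(\R^3\setminus\Gamma)-1\big)
\]
triple curves, and in particular at least one.
\end{theorem}

The rank of a group is the least number of generators. It is at least $2$ for every nontrivial knot, and it is unbounded among knot types. The hypothesis of the theorem cannot be dropped: every film on a round circle wets the whole circle (cf.\ Section \ref{s:proofs}).

The natural setting for the existence statement is a wire with several free ends.

\begin{definition}[Convex pairs and tangles]\label{d:pair}
$(U,\Gamma)$ is a \emph{convex pair} if $U\subset\R^n$ is a bounded convex open set whose boundary is smooth with positive principal curvatures, and $\Gamma$ is a smooth submanifold of codimension $2$, without boundary, which is closed in a neighborhood of $\overline U$ and transversal to $\partial U$.

If $n=3$ and $\Gamma\cap\overline U$ is a union of $k\geq1$ disjoint arcs, the pair is a \emph{tangle} with $k$ strands. It is \emph{trivial} if $(\overline U,\Gamma\cap \overline U)$ is homeomorphic to a ball with $k$ parallel chords.
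\end{definition}

\begin{theorem}\label{t:tangles}
\begin{itemize}
\item[(i)] If $(U,\Gamma)$ is a nontrivial tangle, then there is a film on $\Gamma$ in $U$.
\item[(ii)] If $U$ is a ball and $\Gamma$ is a finite union of parallel lines meeting $U$, then there is no film on $\Gamma$ in $U$.
\end{itemize}
Hence all the tangles of a given topological type carry a film if and only if that type is nontrivial.
\end{theorem}

Recall that a film is a compact subset of $U$. The one in (i) is therefore supported by arcs which are not closed, and it does not reach their ends.

The bridge number of a knot is the least $k$ for which some sphere splits the knot into two trivial tangles with $k$ strands. It turns out to govern the number of dry arcs which can be prescribed.

\begin{corollary}\label{c:bridge}
Let $\Gamma\subset\R^3$ be a smooth knot with bridge number $b$, and let $(U,\Gamma)$ be a convex pair such that the part of $\Gamma$ in the ball $\mathbb S^3\setminus U$ is a trivial tangle with $k$ strands. If $1\leq k<b$, then there is a film on $\Gamma$ in $U$, so that these $k$ strands are dry. For every $k\geq b$ this conclusion fails for some wire of the same knot type and some $U$.
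\end{corollary}

Finally, the phenomenon is not special to dimension three.

\begin{theorem}\label{t:higher}
Let $\Gamma\subset\R^n$ be a smooth closed connected orientable submanifold of codimension $2$ such that $\pi_1(\R^n\setminus\Gamma)$ is not abelian. If the ball $U$ cuts a cap from $\Gamma$, then there is a film $E$ on $\Gamma$ in $U$, and $\Ha^{n-2}(E\cap\Gamma)>0$.
\end{theorem}

\subsection{Scope of the results}
These are existence theorems, and they do not complete the boundary Plateau laws. We do not classify the tangent cones at the points where the film leaves the wire, and we do not address the quantitative problems of \cite[Section 1.3]{DG1}.

Minimality is proved against all the deformations of Definition \ref{d:film}, however large, but only inside $U$. We make no claim about deformations which reach the dry cap. Our films are also not global minimizers in David's sliding sense \cite{David}, since a film on a single open arc can be slid along it to a point. Lastly, the lower bound for the number of triple curves is proved for one strand only.

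\subsection{Previous results}
Films which touch only part of a wire appear in Almgren's book \cite{Almgren66}. Parks \cite{Parks} studied them mathematically on knots, and Drachman and White \cite{DW} proved that certain non-closed curves support films. Brakke \cite{Brakke} modelled such films by cuts in a branched covering space; see also \cite{Tissot}. In that model the monodromy permits dry arcs, but it does not by itself guarantee that the minimizer has one. As far as we know, dry arcs had been shown to occur only for suitably shaped wires.

The requirement that a film meet all the loops in a given family is due to Harrison and Pugh \cite{HP}, and we use the existence theorem of De Lellis, Ghiraldin and Maggi \cite{DGM}. The barrier of Section \ref{s:barrier} is in the spirit of Allard's treatment of convex boundaries \cite{AllB}. The doubling argument of Section \ref{s:loops} is that of Long and Niblo \cite{LN}. What we add is a choice of spanning condition which is nontrivial for every nontrivial tangle and is preserved by all Almgren deformations, the proof that the resulting minimizer stays off the ends of the wire, and the count of its triple curves.

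\section{Plan of the paper}

Fix a convex pair $(U,\Gamma)$. We will use the notation
\[
Z=\Gamma\cap\overline U,\qquad M=\overline U\setminus\Gamma,\qquad F=\partial U\setminus\Gamma .
\]
Both $M$ and $F$ are connected. We let $G=\pi_1(M)$, with base point in $F$, and we denote by $H$ the image of $\pi_1(F)$ in $G$. A ball with a few holes drilled in it may contain loops which cannot be moved to $F$, and the film is chosen to obstruct them. The proof has four steps.
\begin{itemize}
\item[(I)] In Section \ref{s:loops} we find a loop which cannot be moved to $F$, and which retains this property when it is traversed a number of times prime to a fixed prime $q$.
\item[(II)] In Section \ref{s:barrier} we show that a stationary set contained in $\overline U$ cannot touch $\partial U$, not even at the ends of the wire.
\item[(III)] In Section \ref{s:existence} we minimize the area among the sets which meet all the loops as in (I). By (II) the minimizer is compactly contained in $U$. The prime $q$ is what makes the constraint invariant under the non-injective maps of Definition \ref{d:film}.
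\item[(IV)] In Section \ref{s:triple} we read off generators of the knot group from the sheets of the minimizer.
\end{itemize}
The statements of the introduction are assembled in Section \ref{s:proofs}.

\section{Essential loops}\label{s:loops}

\begin{definition}\label{d:essential}
A loop in $M$ is \emph{peripheral} if it is freely homotopic in $M$ to a loop in $F$, that is, if its class is conjugate to an element of $H$. Given a prime $q$, a loop $\gamma$ is \emph{$q$-essential} if $\gamma^d$ is not peripheral for any integer $d$ not divisible by $q$.
\end{definition}

The goal of this section is to prove the following two statements.

\begin{proposition}\label{p:essential}
Every nontrivial tangle contains a $q$-essential loop for some prime $q$.
\end{proposition}

\begin{lemma}\label{l:cap}
Let $\Gamma\subset \R^n$ be a smooth closed connected orientable submanifold of codimension $2$ and let $U$ cut a cap from it. Then $Z$ is connected, $G\cong\pi_1(\R^n\setminus\Gamma)$, and $H$ is generated by a meridian $m$. If $G$ is not abelian, there is a $q$-essential loop for some prime $q$.
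\end{lemma}

Besides the loop theorem and the fact that a knot with cyclic group is trivial \cite{Papa}, the proof of Proposition \ref{p:essential} uses two results.
\begin{itemize}
\item[(RF)] The fundamental group of the complement of a smooth link in $\mathbb S^3$ is residually finite \cite{Hempel}.
\item[(FKS)] A transitive group of permutations of a finite set with at least two elements contains an element of prime power order without fixed points \cite{FKS}.
\end{itemize}
The second one relies on the classification of finite simple groups. It is not needed for Theorems \ref{t:knots} and \ref{t:higher}.

\subsection{Proof of Proposition \ref{p:essential}}
{\bf Step 1. If $H=G$, the tangle is trivial.} This is well known, and we recall the argument, which is by induction on the number $k$ of strands. If $k=1$, then $H$ is cyclic, hence so is $G$ and the strand is unknotted.

Let $k\geq2$. The surjection $\pi_1(F)\to G$ is not injective, because $H_1(F)=\Z^{2k-1}$ while $H_1(M)=\Z^k$. By the loop theorem there is a properly embedded disk $D\subset M$ whose boundary is not contractible in $F$. It splits $\overline U$ into two balls, each containing at least one strand. Let $G_i$ and $H_i$, $i=1,2$, be the groups associated with these two tangles, with base point on $\partial D$. Then $G=G_1*G_2$, and $H$ is generated by $H_1$ and $H_2$. The retraction of $G$ onto $G_i$ maps $H$ onto $H_i$, so $H_i=G_i$.

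By induction both tangles are trivial. The strands in each ball are therefore parallel, through disjoint disks, to arcs on its boundary. Since $D$ contains no endpoint of a strand, we can isotope these arcs off $D$. Thus the original tangle is trivial.

\medskip

{\bf Step 2. A finite quotient.} By Step 1 there is $g\in G\setminus H$. Glue two copies of $(\overline U,Z)$ along their boundaries. The result is a link in $\mathbb S^3$, whose complement is the union of two copies of $M$ along $F$. By van Kampen's theorem its group is the pushout of two copies of the map $\pi_1(F)\to G$. This pushout is the amalgamated product $G*_HG$.

For $x\in G$, let $x'$ and $x''$ be its images in the two factors. Since $g\notin H$, the normal form theorem for amalgamated products gives $g'\neq g''$. By (RF) there is a homomorphism $\phi$ from $G*_HG$ to a finite group with $\phi(g')\neq\phi(g'')$. The set
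\[
J=\{x\in G:\ \phi(x')=\phi(x'')\}
\]
is a subgroup of finite index in $G$. It contains $H$ and does not contain $g$.

\medskip

{\bf Step 3. Conclusion.} Apply (FKS) to the action of $G$ on $G/J$. We find $\gamma\in G$ which acts without fixed points, as a permutation whose order is a power of a prime $q$. If $q\nmid d$, this permutation is a power of the one induced by $\gamma^d$, so the latter has no fixed points either. On the other hand, every conjugate of an element of $H\subset J$ fixes a coset. Hence $\gamma$ is $q$-essential. \qed

\subsection{Proof of Lemma \ref{l:cap}}
$Z$ is connected because it is obtained by removing an open disk from a closed connected manifold. The function $|x-a|^2$ has a single critical point on the cap, a nondegenerate maximum. By Morse theory $(\mathbb S^n\setminus U,\Gamma\setminus U)$ is the standard unknotted pair of balls. Therefore $F$ has the homotopy type of a meridian circle, and $\mathbb S^n\setminus(U\cup\Gamma)$ retracts by deformation onto $F$. This proves the claims about $G$ and $H$.

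By Alexander duality the abelianization of $G$ is $\Z$. It is given by the linking number $\lk$, normalized by $\lk(m)=1$. If $G$ is not abelian, choose $\gamma\neq1$ with $\lk(\gamma)=0$. If $\gamma^d$ is conjugate to $m^j$, then $j=0$ and so $\gamma^d=1$. It thus suffices to let $q$ be a prime divisor of the order of $\gamma$ when this is finite, and any prime otherwise. \qed

\section{A convex barrier}\label{s:barrier}

In this section $(U,\Gamma)$ is a convex pair, and $K\subset\overline U\setminus Z$ is a set with the following property.
\begin{itemize}
\item[(S)] $K$ is closed in $\R^n\setminus Z$, is $(n-1)$-rectifiable, has finite measure, and has positive measure in every ball centered on it. The multiplicity one varifold induced by $K$ is stationary in $\R^n\setminus Z$.
\end{itemize}

\begin{proposition}\label{p:barrier}
If $K$ satisfies {\rm (S)}, then $\overline K\cap\partial U=\emptyset$. If moreover $K\neq\emptyset$, then $\Ha^{n-2}(\overline K\cap\Gamma)>0$.
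\end{proposition}

The usual maximum principle excludes contact with $\partial U$ away from the wire. The content of the proposition is at the points of $\Lambda:=\Gamma\cap\partial U$, where the wire exerts a force on $K$. We will use three classical facts.
\begin{itemize}
\item[(CH)] The convex hull property: $\overline K\subset\conv(Z)$, cf.\ \cite[Theorem 19.2]{Simon}.
\item[(MF)] The monotonicity formulas \cite{All,AllB}. The ratio $r^{1-n}\Ha^{n-1}(K\cap B_r(x))$ is nondecreasing for $r<\dist(x,Z)$. Furthermore there are $r_0,C_0>0$ such that, if $p\in\Gamma$ and $\dist(p,\overline U)\leq r_0$, then $e^{C_0r}r^{1-n}\Ha^{n-1}(K\cap B_r(p))$ is nondecreasing for $r\leq r_0$.
\item[(MP)] The strong maximum principle \cite{SW}. If an $(n-1)$-varifold is stationary near a point $z$ of its support, and its support lies locally on one side of a hyperplane through $z$, then the support contains a neighborhood of $z$ in that hyperplane.
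\end{itemize}

\begin{lemma}\label{l:density}
There are constants $c,C>0$ such that, for all $r\leq r_0$,
\begin{align}
\Ha^{n-1}(K\cap B_r(p))&\leq Cr^{n-1} &&\text{if $p\in\Gamma$ and $\dist(p,\overline U)\leq r_0$,}\label{e:upper}\\
\Ha^{n-1}(K\cap B_r(x))&\geq cr^{n-1} &&\text{if $x\in K$.}\label{e:lower}
\end{align}
\end{lemma}

\begin{proof}
The first bound is immediate from (MF). For the second, let $\rho=\dist(x,\Gamma)$. The density of $K$ is $1$ almost everywhere and is upper semicontinuous, so it is at least $1$ at $x$. If $r\leq4\rho$, we conclude by the interior formula at radius $r/4$.

Otherwise let $p\in\Gamma$ be a point closest to $x$. Then $B_\rho(x)\subset B_{2\rho}(p)$ and $B_{r/2}(p)\subset B_r(x)$. We apply the interior formula in $B_\rho(x)$, and then the boundary formula at $p$ between the radii $2\rho$ and $r/2$.
\end{proof}

\subsection{Proof of Proposition \ref{p:barrier}}
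For $x\in\overline U$ set $d(x)=\dist(x,\partial U)$ and $\rho(x)=\dist(x,\Gamma)$. By (CH) and the strict convexity of $U$ we have $\overline K\cap\partial U\subset\Lambda$. Assume by contradiction that this intersection is not empty.

\medskip

{\bf Step 1. The approach to $\Lambda$ is nontangential.} For $p\in\Lambda$ let $\nu(p)$ be the exterior unit normal to $\partial U$, let $t_p(v)=-\langle v,\nu(p)\rangle$, and let $P_p$ be the orthogonal projection onto the $2$-plane $(T_p\Gamma)^\perp$. If $x\in Z$, the smoothness of $\Gamma$ and the uniform convexity of $U$ give
\[
|P_p(x-p)|\leq C|x-p|^2\qquad\text{and}\qquad t_p(x-p)\geq c|x-p|^2 ,
\]
with constants independent of $p$. Consequently
\begin{equation}\label{e:wedge}
|P_p(x-p)|\leq C\,t_p(x-p).
\end{equation}
The inequality \eqref{e:wedge} defines a convex set of points $x$. By (CH) it therefore holds for all $x\in K$.

Given $x\in K$, let now $p$ be a point of $\Lambda$ closest to $x$. Then $x-p$ is orthogonal to $T_p\Lambda$, and so
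\[
x-p=P_p(x-p)+s\tau,
\]
where $\tau$ is a unit vector of $T_p\Gamma$ orthogonal to $T_p\Lambda$. By transversality $|t_p(\tau)|\geq c$. Applying $t_p$ to the last identity and using \eqref{e:wedge}, we get $|s|\leq Ct_p(x-p)$. Hence
\begin{equation}\label{e:nontangential}
|x-p|\leq C\,t_p(x-p).
\end{equation}
If $x\in K$ and $d(x)\to0$, then $|x-p|\to0$ and $d(x)=t_p(x-p)+O(|x-p|^2)$. Since $\rho(x)\leq|x-p|$, we infer from \eqref{e:nontangential} that
\[
\mu:=\limsup_{x\in K,\ d(x)\to0}\ \frac{\rho(x)}{d(x)}<\infty .
\]

\medskip

{\bf Step 2. Blow-up along an extremal sequence.} Choose $x_j\in K$ with $d(x_j)\to0$ and $\rho(x_j)/d(x_j)\to\mu$. Let $p_j\in\Lambda$ be closest to $x_j$ and set $r_j=|x_j-p_j|$. Up to subsequences, $p_j\to p$ and $(x_j-p_j)/r_j\to z_0$. By \eqref{e:upper} we may also assume that the varifolds induced by $(K-p_j)/r_j$ converge to a varifold $V$.

Write $\Pi=T_p\Gamma$, $P=P_p$ and $t=t_p$. The rescaled wires converge to $\Pi$, so $V$ is stationary in $\R^n\setminus\Pi$. By \eqref{e:lower} we have $z_0\in\spt\|V\|$, and by \eqref{e:nontangential} we have $t(z_0)>0$. The bound \eqref{e:upper} passes to the limit for balls centered on $\Pi$. As $\Pi$ has dimension $n-2$, a covering argument gives $\|V\|(\Pi)=0$.

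Every $z\in\spt\|V\|$ is the limit of points $(y_j-p_j)/r_j$ with $y_j\in K$, and then $d(y_j)/r_j\to t(z)$ and $\rho(y_j)/r_j\to|Pz|$. By the definition of $\mu$ and the choice of $x_j$,
\begin{equation}\label{e:extremal}
|Pz|\leq\mu\, t(z)\quad\text{for all $z\in\spt\|V\|$ near $z_0$,}\qquad |Pz_0|=\mu\, t(z_0).
\end{equation}

\medskip

{\bf Step 3. The contradiction.} If $\mu=0$, then \eqref{e:extremal} says that near $z_0$ the measure $\|V\|$ is concentrated on $\Pi$. This is incompatible with $z_0\in\spt\|V\|$ and $\|V\|(\Pi)=0$.

If $\mu>0$, then $z_0\notin\Pi$. Let $e=Pz_0/|Pz_0|$ and let $e'$ be a unit vector of $\Pi^\perp$ orthogonal to $e$. Consider the linear function $L(z)=\langle z,e\rangle-\mu\, t(z)$. By transversality it does not vanish identically on $\Pi$, so $\{L=0\}$ is a hyperplane, different from $(e')^\perp$. By \eqref{e:extremal} we have $L\leq0$ on $\spt\|V\|$ near $z_0$, while $L(z_0)=0$. Thus, by (MP), the support contains a neighborhood of $z_0$ in $\{L=0\}$. At the points $z$ of this neighborhood \eqref{e:extremal} reads $|Pz|\leq\langle z,e\rangle$, which forces $\langle z,e'\rangle=0$. The two hyperplanes would then coincide, a contradiction.

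\medskip

{\bf Step 4. The wet set.} Suppose that $\Ha^{n-2}(\overline K\cap\Gamma)=0$. Given $\varepsilon>0$, cover this compact set with finitely many balls $B_{s_i}(p_i)$ such that $p_i\in Z$, $2s_i\leq r_0$ and $\sum s_i^{n-2}<\varepsilon$. Let $\chi$ be the product of smooth cutoff functions which vanish on $B_{s_i}(p_i)$, equal $1$ outside $B_{2s_i}(p_i)$, and have gradients bounded by $2/s_i$. The field $\chi(x)\,x$ vanishes near $\overline K\cap Z$, so we can use it to test stationarity. By \eqref{e:upper},
\[
(n-1)\int_K\chi\,d\Ha^{n-1}\leq C\int_K|\nabla\chi|\,d\Ha^{n-1}\leq C\varepsilon ,
\qquad \int_K(1-\chi)\,d\Ha^{n-1}\leq C\varepsilon .
\]
Hence $\Ha^{n-1}(K)=0$ and $K$ is empty. \qed

\section{Existence of the film}\label{s:existence}

In this section $(U,\Gamma)$ is a convex pair such that every component of $Z$ meets $\partial U$, and $q$ is a prime for which a $q$-essential loop exists.

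We first discard the part of the wire outside $\overline U$ and replace it with straight rays. Let $\pi:\R^n\to\overline U$ be the nearest point projection and set
\[
\widehat\Gamma=\pi^{-1}(Z),\qquad X=\R^n\setminus\widehat\Gamma .
\]
Thus $\widehat\Gamma$ is the union of $Z$ and of the exterior normal rays issuing from $\Lambda$. The map $\pi$ is a deformation retraction of $X$ onto $M$, so Definition \ref{d:essential} applies to loops in $X$.

\begin{definition}
A relatively closed subset of $X$ is \emph{spanning} if it meets every $q$-essential loop of $X$.
\end{definition}

As $n\geq3$, any loop can be uniformly approximated by smooth embedded ones. It is therefore equivalent to require the condition for smooth embedded loops only.

\begin{proposition}\label{p:existence}
There is a spanning set $K$ of least $\Ha^{n-1}$ measure whose closure $E$ is a film on $\Gamma$ in $U$. Moreover $K=E\setminus\Gamma$ and $\Ha^{n-2}(E\cap\Gamma)>0$.
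\end{proposition}

We rely on the following result.

\begin{theorem}[{\cite[Theorems 2 and 4]{DGM}}]\label{t:DGM}
Let $A\subset\R^n$ be closed and let $\mathcal C$ be a family of smooth embedded loops in $\R^n\setminus A$ which is closed under homotopy. Consider the relatively closed subsets of $\R^n\setminus A$ which meet every loop of $\mathcal C$, and assume that one of them has finite $\Ha^{n-1}$ measure. Then there is one of least measure which is rectifiable and has positive measure in every ball centered on it.
\end{theorem}

The next lemma is the reason for introducing the prime $q$.

\begin{lemma}\label{l:deformation}
Let $K$ be a bounded spanning set and let $\Phi$ be as in Definition \ref{d:film}(b), extended by the identity outside $U$. Then $\Phi(K)$ is spanning.
\end{lemma}

\begin{proof}
The map $\Phi$ is the identity near $\widehat\Gamma$ and maps $X$ into $X$. Hence $\Phi(K)=\Phi(\overline K)\cap X$ is closed in $X$. Suppose that a smooth embedded $q$-essential loop $\gamma$ misses $\Phi(K)$. Then it has a compact tubular neighborhood $T\cong\mathbb S^1\times D^{n-1}$ in $X$ which is disjoint from the compact set $\Phi(\overline K)$.

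By mollifying $\Phi-\mathrm{Id}$ we obtain a smooth map $\Psi:X\to X$ which is the identity outside a compact subset of $U\setminus\Gamma$ and satisfies $\Psi(K)\cap T=\emptyset$. This map is proper and has degree $1$.

By Sard's theorem, $\Psi$ is transversal to $\gamma'=\mathbb S^1\times\{z\}$ for some $z$ in the interior of $D^{n-1}$. The set $\Psi^{-1}(\gamma')$ is then a finite union of loops $\gamma_i\subset X\setminus K$. Give them the preimage orientation and let $d_i$ be the degree of $\Psi:\gamma_i\to\gamma'$. Counting with signs the preimages of a generic point of $\gamma'$, we get $\sum_id_i=1$. In particular $q\nmid d_i$ for some $i$.

For this $i$, the loop $\gamma_i$ misses $K$, so it is not $q$-essential. That is, $\gamma_i^{\,e}$ is peripheral for some $e$ with $q\nmid e$. Since $\Psi$ is the identity on $F$, it maps peripheral loops to peripheral loops. Hence $\gamma^{d_ie}$ is peripheral. But $q\nmid d_ie$, which contradicts the choice of $\gamma$.
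\end{proof}

\subsection{Proof of Proposition \ref{p:existence}}
{\bf Step 1. A competitor.} Cover $\overline U$ with finitely many relatively open sets, each homeomorphic to a ball or a half-ball, which $\Gamma$ either misses or meets in a standard disk or half-disk of codimension $2$. A loop in $M$ contained in one of these sets is homotopic to a power of a meridian of $Z$, or to a constant. Such a loop is peripheral, because the meridian can be slid along its component of $Z$ to $\partial U$.

Let $K_0$ be the intersection with $X$ of the union of $\partial U$ and of the portion in $U$ of the walls of a cubical grid. We take the grid so fine that each cube meets $\overline U$ inside one of the sets above. A loop in $X\setminus K_0$ lies either in a single cube of the grid and in $U$, or outside $\overline U$. In both cases it is peripheral. So $K_0$ is spanning, and it has finite measure.

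Theorem \ref{t:DGM} now gives a minimizer $K$. It is not empty, because it meets a $q$-essential loop.

\medskip

{\bf Step 2. $K\subset\overline U$.} The map $\Theta(x)=\frac12(x+\pi(x))$ is a homeomorphism of $\R^n$ which preserves $\widehat\Gamma$, and its restriction to $X$ is homotopic to the identity. Hence $\Theta(K)$ is spanning.

On $\overline U$ the map $\Theta$ is the identity. Outside $\overline U$ it is smooth, and its differential has operator norm strictly less than $1$, because the principal curvatures of $\partial U$ are positive. By the area formula and minimality, $\Ha^{n-1}(K\setminus\overline U)=0$. Since $K$ has positive measure in every ball centered on it, we conclude that $K\subset\overline U$.

\medskip

{\bf Step 3. $E$ is a film.} The flow of a vector field with compact support in $X$ maps spanning sets to spanning sets. Thus $K$ is stationary in $X$. By Step 2 it does not come near the points of $\widehat\Gamma\setminus Z$, so it satisfies (S).

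By Proposition \ref{p:barrier}, $E=\overline K$ is a compact subset of $U$ and $\Ha^{n-2}(E\cap\Gamma)>0$. Clearly $E\setminus\Gamma=K$, and $E$ satisfies condition (a) of Definition \ref{d:film}. If $\Phi$ is as in (b), then Lemma \ref{l:deformation} gives
\[
\Ha^{n-1}(E)=\Ha^{n-1}(K)\leq\Ha^{n-1}(\Phi(K))\leq\Ha^{n-1}(\Phi(E)). \qed
\]

\section{Triple curves}\label{s:triple}

In this section $(U,\Gamma)$ is a nontrivial tangle with one strand. Then $G=\pi_1(X)$ is the group of a nontrivial knot and $H$ is generated by a meridian $m\subset F$. Moreover $H_1(X)=\Z$, through the linking number $\lk$. We let $K$ and $E$ be as in Proposition \ref{p:existence}.

\begin{proposition}\label{p:triple}
If $E$ has a finite number $N$ of triple curves, then $\mathrm{rank}\,G\leq3N+1$.
\end{proposition}

The proof does not require any description of $E$ near the wire. We call \emph{sheets} the connected components of the regular part of $K$, and \emph{chambers} the connected components of $X\setminus K$. For a connected open set $\Omega\subset X$ we denote by $G_\Omega$ the image of $\pi_1(\Omega)$ in $G$, which is defined up to conjugation.

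We need two properties of the group of a nontrivial knot.
\begin{itemize}
\item[(K1)] $G$ has no torsion \cite{Papa}.
\item[(K2)] If $g\in G$ and $g^d=m^j$ with $d,j\neq0$, then $g\in\langle m\rangle$.
\end{itemize}
The second one follows from Simon's description of the roots of elements of the group of the boundary torus \cite{JSimon}. Such an element can have a root outside that group only if it is a power of the cabling slope of a torus knot or of a cable knot, and this slope is never the meridian. Observe that, by (K2), two conjugates of $\langle m\rangle$ with nontrivial intersection coincide.

\begin{lemma}\label{l:cyclic}
A relatively closed set $K'\subset X$ is spanning if and only if, for every component $\Omega$ of $X\setminus K'$, the group $G_\Omega$ is contained in a conjugate of $\langle m\rangle$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, if $K'$ is spanning, every element of $G_\Omega$ has a nonzero power which is conjugate to a power of $m$. By (K1) and (K2), the element itself is conjugate to a power of $m$. It follows that $\lk$ is injective on $G_\Omega$. Hence $G_\Omega$ is cyclic, and its generator is conjugate to a power of $m$.
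\end{proof}

\begin{lemma}\label{l:no-closed}
Every sheet is adjacent to a triple curve.
\end{lemma}

\begin{proof}
Suppose that a sheet $\Sigma$ is adjacent to no triple curve. By Taylor's theorem it is then adjacent to no singular point of $K$, so it is a connected smooth surface which is closed in $X$. We show that $K\setminus\Sigma$ is spanning, which contradicts the minimality of $K$. This set is closed in $X$, because $\Sigma$ is open in $K$.

The intersection number mod $2$ with $\Sigma$ is a homomorphism on $H_1(X)$. It vanishes on the generator $m$, which lies on $\partial U$ and hence misses $E$. Therefore $\Sigma$ is two-sided and separates $X$ into two components $X_1\supset F$ and $X_2$. Let $\Omega_i\subset X_i$ be the chambers on the two sides of $\Sigma$.

The components of the complement of $K\setminus\Sigma$ are the remaining chambers and $\Omega=\Omega_1\cup\Sigma\cup\Omega_2$. With a base point on $\Sigma$, van Kampen's theorem shows that $G_\Omega$ is generated by $G_{\Omega_1}$ and $G_{\Omega_2}$. Both groups contain the image of $\pi_1(\Sigma)$. There are two cases.
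\begin{itemize}
\item Some loop in $\Sigma$ has nonzero linking number. Then $G_{\Omega_1}\cap G_{\Omega_2}$ is nontrivial. By Lemma \ref{l:cyclic} and (K2), the two groups lie in the same conjugate of $\langle m\rangle$, and so does $G_\Omega$.
\item $\lk$ vanishes on $\Sigma$. By the Mayer--Vietoris sequence there is a class in $H^1(X;\Z)$ which restricts to $0$ on $X_1$ and to $\lk$ on $X_2$. It vanishes on $m$, so it is zero. Thus $\lk$ vanishes on $X_2$. As $\lk$ is injective on $G_{\Omega_2}$, this group is trivial and $G_\Omega=G_{\Omega_1}$.
\end{itemize}
In both cases $K\setminus\Sigma$ is spanning, by Lemma \ref{l:cyclic}.
\end{proof}

\subsection{Proof of Proposition \ref{p:triple}}
A triple curve is adjacent to at most three sheets. By Lemma \ref{l:no-closed}, the number $f$ of sheets is therefore at most $3N$.

Let $X'$ be obtained from $X$ by removing the singular set of $K$, which is a locally finite graph. By general position $X'$ is connected and $\pi_1(X')\to G$ is onto. The space $X'$ is the union of the chambers and the sheets. Form a graph with a vertex for each chamber and an edge for each sheet, joining the chambers on its two sides; a one-sided sheet gives an edge with equal endpoints. The graph is connected, so it has a finite number $v$ of vertices.

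By van Kampen's theorem, $\pi_1(X')$ is generated by the groups of the $v$ chambers, based along a maximal tree, together with one element for each of the $f-v+1$ edges outside the tree. For a one-sided sheet one element does suffice, because the loops in it which preserve the side form a subgroup of index $2$ and can be pushed into the adjacent chamber. By Lemma \ref{l:cyclic}, the image in $G$ of the group of each chamber is cyclic. Hence
\[
\mathrm{rank}\,G\leq v+(f-v+1)=f+1\leq3N+1 . \qed
\]

\section{Proofs of the main theorems}\label{s:proofs}

We first note that, if $E$ is a film on $\Gamma$ in some open set $U$, then $E\setminus\Gamma$ is stationary in $\R^n\setminus\Gamma$. Indeed $E$ is a compact subset of $U$, and the flows of vector fields with compact support in $U\setminus\Gamma$ are admissible in Definition \ref{d:film}.

In particular, let $\Gamma\subset\R^3$ be a round circle. By the convex hull property any film on it lies in the flat disk bounded by $\Gamma$, and by the constancy theorem \cite[Theorem 41.1]{Simon} it is the whole disk. So no point of $\Gamma$ is dry, as claimed in the introduction.

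\begin{proof}[Proof of Theorem \ref{t:higher}]
The pair $(U,\Gamma)$ is convex. By Lemma \ref{l:cap} it satisfies the assumptions of Section \ref{s:existence}, and we apply Proposition \ref{p:existence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:knots}]
The group of a nontrivial knot is not cyclic \cite{Papa}. Since its abelianization is $\Z$, it is not abelian. The existence of $E$ and the claim on the wet set are therefore the case $n=3$ of Theorem \ref{t:higher}. The cap is dry because $E\subset U$. By Lemma \ref{l:cap} we have $G\cong\pi_1(\R^3\setminus\Gamma)$, and the bound on the number of triple curves is Proposition \ref{p:triple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tangles}]
Statement (i) follows from Propositions \ref{p:essential} and \ref{p:existence}.

As for (ii), we may assume that $U=B_1(0)$ and that the lines are parallel to $e_3$. Suppose that $E$ is a film, and let $U'=B_R(-3e_3)$, where $R$ is the least radius for which $\overline{U'}\supset E$. Then $R>2$, while the lines are at distance less than $1$ from the $x_3$-axis. So they are transversal to $\partial U'$, and $(U',\Gamma)$ is a convex pair. The set $K=E\setminus\Gamma$ satisfies (S) for this pair, and its closure is $E$. Proposition \ref{p:barrier} gives $E\cap\partial U'=\emptyset$, contradicting the choice of $R$.
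\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bridge}]
If $k<b$, the tangle $(U,\Gamma)$ is nontrivial by the definition of bridge number, and we apply Theorem \ref{t:tangles}(i).

If $k\geq b$, the knot can be split into two trivial tangles with $k$ strands, by adding trivial bridges to a minimal splitting. After an isotopy of $\mathbb S^3$, one of the two tangles is the unit ball with $k$ parallel chords. This ball contains no film, by Theorem \ref{t:tangles}(ii).
\end{proof}

\end{document}
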